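\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremannounce}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\colim}{colim}
\newcommand{\fcolim}{\operatorname*{\text{\textup{``colim''}}}}
\newcommand{\flim}{\operatorname*{\text{\textup{``lim''}}}}
\newcommand{\Tate}{\mathsf{Tate}}
\newcommand{\elTate}{\mathsf{Tate}^{el}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Ind}{\mathsf{Ind}^a}
\newcommand{\Pro}{\mathsf{Pro}^a}
\newcommand{\lex}{\mathsf{Lex}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\op}{op}
\newcommand{\Ac}{\mathcal{A}}
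\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Hom}{\underline{Hom}}
\newcommand{\rotimes}{\mathbin{\overrightarrow{\otimes}}}

\begin{document}
\title[Tensor products and Homs for Tate objects]{A short construction of the normally ordered tensor product and external Homs for Tate objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Braunling, Groechenig, Heleodoro and Wolfson on tensor products and external Homs of higher Tate objects. The tensor product and its coherence come from one substitution rule, and duality and Homs come from pushouts along one lattice. Sato Grassmannians are not used. The countability and idempotent completeness hypotheses turn out to be unnecessary.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field. The space $k((s))((t))$ arises by a substitution: take the diagram of finite-dimensional spaces which presents $k((t))$, and replace each term $X$ by $k((s))\otimes X$. For topological vector spaces, the corresponding operation is the \emph{normally ordered tensor product} $\rotimes$ of Beilinson and Drinfeld \cite[\S 3.6.1]{BD}, \cite{Bei08}. Braunling, Groechenig, Heleodoro and Wolfson carried it over to Tate objects in exact categories. We reprove their main theorem \cite[Theorem 1]{BGHW}:

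\begin{theoremannounce}\label{thm:main}(Props. \ref{prop:tens} and \ref{prop:hom})
Suppose $(\Cc,\otimes)$ is a monoidal exact category and $\otimes$ is bi-exact. Let $n,m\ge 0$.
\begin{enumerate}
\item The product $\otimes$ extends canonically to bi-exact functors
\[
-\rotimes-\colon n\text{-}\Tate(\Cc)\times m\text{-}\Tate(\Cc)\longrightarrow (n+m)\text{-}\Tate(\Cc),
\]
which inherit coherent associativity and unit constraints.
\item If $\Cc=\Vect_f(k)$ and $\tau$ denotes topological realization, then there is a natural isomorphism $\tau(V\rotimes W)\cong\tau(V)\rotimes\tau(W)$.
\item If $\Cc$ is closed with bi-exact internal Hom, then the latter extends canonically to bi-exact functors
\[
\Hom(-,-)\colon n\text{-}\Tate(\Cc)^{\op}\times m\text{-}\Tate(\Cc)\longrightarrow (n+m)\text{-}\Tate(\Cc).
\]
For $X\in\Cc$ and $V,W\in n\text{-}\Tate(\Cc)$ there are natural isomorphisms
\begin{align}
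\hom(X\rotimes V,W)&\cong\hom(V,\Hom(X,W)),\label{adj1}\\
\hom(V\rotimes X,W)&\cong\hom(X,\Hom(V,W)).\label{adj2}
\end{align}
\end{enumerate}
\end{theoremannounce}

The precise statements in \cite{BGHW} are Propositions 2.1, 4.1 and 4.3. There, (2) is restricted to countable Tate objects, and (3) to idempotent complete $\Cc$. The latter hypothesis enters through the theorem that the lattices of an elementary Tate object form a co-directed poset \cite[Theorem 6.7]{BGW}. We avoid that theorem by proving the following directly.

\begin{theoremannounce}\label{thm:dual}(Prop. \ref{prop:phi})
Let $\Ac$ be any exact category. Sending $W$ to the object which pro-represents $\hom(W,-)$ on $\Ind(\Ac)$ is an exact equivalence
\[
\Phi\colon\elTate(\Ac)\overset{\sim}{\longrightarrow}\elTate(\Ac^{\op})^{\op}\subset\Pro\Ind(\Ac).
\]
\end{theoremannounce}

For idempotent complete $\Ac$, this equivalence is \cite[Theorem 2]{BGHW}.

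There are three further savings. Our $\rotimes$ is the functor of \cite{BGHW}, but its associativity, proved there by a triple induction, is a case of the rule \eqref{subst}, as are the pentagon and triangle identities. Part (2) reduces to one property of Beilinson's product which does not mention Tate objects. Finally, the Hom of two elementary Tate objects is constructed as a Pro-Ind-object, so that it is a $2$-Tate object with nothing to check. At this last step our formula differs from that of \cite{BGHW}, and Remark \ref{rmk:four} explains why a change is needed. We do not revisit flat Tate objects or the applications given in \cite{BGHW}.

The ideas have precedents. The treatment of associativity follows Kock's construction of a monoidal structure on a strong monad, and his reading of it as iterated integration \cite{Koc70,Koc12}. Presenting a Tate object by a double diagram goes back to Beilinson \cite{Bei87} and Kato \cite{Kat00}. Self-duality appears in \cite[Proposition 7.2]{Pre11} for countable diagrams, and Hennion \cite{Hen17} compares the Ind-Pro and Pro-Ind descriptions for stable $\infty$-categories. Our Hom imitates Beilinson's formula $\operatorname{Hom}(F,G)=F^*\otimes^!G$ for Tate vector spaces \cite[\S 1.2]{Bei08}.

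\section{Tensor products}

\textit{Conventions:} Index posets are directed, of cardinality at most a fixed infinite cardinal. For an exact category $\Ac$, an object of $\Ind(\Ac)$ is a diagram $(X_i)$ of admissible monics, written $\fcolim_iX_i$, and $\hom(X,Y)=\lim_i\colim_j\hom(X_i,Y_j)$. Put $\Pro(\Ac)=\Ind(\Ac^{\op})^{\op}$. The full sub-category $\elTate(\Ac)\subset\Ind\Pro(\Ac)$ consists of the diagrams $(W_i)$ whose quotients $W_{i'}/W_i$ lie in $\Ac$. We write $\T\Ac$ for its idempotent completion, so that $n\text{-}\Tate(\Ac)=\T^n\Ac$. We embed $\T^n\Ac$ in $\T(\T^n\Ac)$ by constant diagrams. From the theory of Tate objects we need only the description of the exact structures.
\begin{enumerate}
\item[(E1)] The categories $\Ac\subset\Ind(\Ac)$ are full and closed under extensions in the Grothendieck category $\lex(\Ac)$ of left exact presheaves, where $\fcolim$ becomes $\colim$. Likewise $\elTate(\Ac)$ is closed under extensions in $\Ind\Pro(\Ac)$. All three carry the induced exact structures \cite[\S\S 2--3, Theorem 5.6]{BGW}. The exact sequences of $\T\Ac$ are the direct summands of those of $\elTate(\Ac)$.
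\item[(E2)] Every short exact sequence in $\Ind(\Ac)$ is isomorphic to a termwise exact sequence of diagrams over one poset, whose two outer diagrams are cofinal reindexings of the given ones \cite[Proposition 3.12]{BGW}.
\end{enumerate}
Conversely, termwise exact sequences are exact, because filtered colimits are exact in $\lex(\Ac)$. The dual statements hold for $\Pro(\Ac)\subset\lex(\Ac^{\op})^{\op}$.

Let $\Vect_{top}(k)$ be the category of complete separated linearly topologized vector spaces. The realization $\tau\colon\T^n\Vect_f(k)\to\Vect_{top}(k)$ gives finite-dimensional spaces the discrete topology and carries out all formal limits, colimits and summands. For $E,M\in\Vect_{top}(k)$, call a subspace of $E\otimes M$ open if it contains $E\otimes P$ for some open subspace $P\subset M$ and, for each $v\in M$, contains $P_v\otimes v$ for some open subspace $P_v\subset E$. The completion is $E\rotimes M$ \cite[\S 1.1]{Bei08}.

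\begin{proposition}\label{prop:tens}
Parts (1) and (2) of Theorem \ref{thm:main} hold.
\end{proposition}

Each part rests on one lemma.

\begin{lemma}\label{lemma:2fun}
The construction $\T$ is a strict $2$-functor on exact categories, exact functors and natural transformations. If a sequence $F'\to F\to F''$ of exact functors $\Ac\to\Bc$ is short exact at every object, then so is $\T F'\to\T F\to\T F''$.
\end{lemma}

\begin{proof}
First consider $\Ind$ in place of $\T$. Functors and natural transformations act termwise on diagrams, and this respects all compositions strictly. The functor $\Ind F$ is exact by (E2). The sequence $\Ind F'\to\Ind F\to\Ind F''$ is termwise exact at every object. By duality both claims hold for $\Pro$, and hence for $\Ind\Pro$. Exact functors preserve the condition defining $\elTate$, and both claims pass to direct summands.
\end{proof}

\begin{lemma}\label{lemma:top}
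For $E\in\Vect_{top}(k)$, the functor $E\rotimes-$ preserves colimits and cofiltered limits.
\end{lemma}

\begin{proof}
For discrete $D$, the definition says that
\[
\hom(E\rotimes M,D)=\hom(M,\hom(E,D)),
\]
where $\hom(E,D)$ is given the discrete topology. Every object is a limit of discrete ones, so $E\rotimes-$ preserves colimits.

By \cite[\S 1.1, Remark (i)]{Bei08}, we have $E\rotimes M=\lim_P E\rotimes(M/P)$, with $P$ running through the open subspaces, and for discrete $D$ the space underlying $E\rotimes D$ is $E\otimes D$. Now let $M=\lim_aM_a$ be a cofiltered limit. Passing to the system of all $M_a/P$ changes neither $\lim M_a$ nor $\lim E\rotimes M_a$, so we may assume that the $M_a$ are discrete. Let $M_a'\subset M_a$ be the image of $M$. It is a direct summand, so $E\rotimes M=\lim E\rotimes M'_a$ is a topological subspace of $\lim E\rotimes M_a$.

Let $(z_a)$ be an element of the latter. For every continuous functional $\lambda$ on $E$, the family $((\lambda\otimes1)z_a)_a$ is an element of $M$, whence $(\lambda\otimes 1)z_a\in M'_a$. Such functionals separate the points of $E$. Therefore $z_a\in E\otimes M'_a$, and the two limits agree.
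\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tens}]
(1) For an exact functor $F\colon\Ac\to\Bc$ and $V\in\T^n\Ac$, write
\[
\int_{x\in V}F(x):=(\T^nF)(V)\in\T^n\Bc,
\]
and similarly for natural transformations. Here $x$ is a dummy variable; no end is meant. For exact $F\colon\Ac\to\T^p\Bc$ and $G\colon\Bc\to\Ec$, the equality $\T^n(\T^pG)\circ\T^nF=\T^n(\T^pG\circ F)$ reads
\begin{equation}\label{subst}
\int_{y\in\int_{x\in V}F(x)}G(y)=\int_{x\in V}\int_{y\in F(x)}G(y).
\end{equation}
By Lemma \ref{lemma:2fun}, this is an equality of functors of $V$, $F$ and $G$.

If $F\colon\Cc^r\to\Cc$ is exact in each variable and $V_s\in\T^{n_s}\Cc$, put
\[
F^\sharp(V_1,\dots,V_r):=\int_{x_r\in V_r}\cdots\int_{x_1\in V_1}F(x_1,\dots,x_r)\in\T^{n_1+\dots+n_r}\Cc.
\]
By Lemma \ref{lemma:2fun}, this is functorial in $F$ and exact in each $V_s$. We define $\rotimes:=\otimes^\sharp$.

Suppose that $V_s$ is itself a value of some $G^\sharp$. Then \eqref{subst} replaces the integral over $V_s$ by the integrals over the arguments of $G^\sharp$, in the same place and in the same order. Thus $\sharp$ commutes with substituting one functor into a variable of another, and the same holds for natural transformations. For example,
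\begin{align*}
(U\rotimes V)\rotimes W&=\int_{z\in W}\int_{y\in V}\int_{x\in U}(x\otimes y)\otimes z,\\
U\rotimes(V\rotimes W)&=\int_{z\in W}\int_{y\in V}\int_{x\in U}x\otimes(y\otimes z).
\end{align*}
Consequently $\sharp$ takes the associativity and unit constraints of $\otimes$, and their pentagon and triangle identities, to constraints and identities of the same form for $\rotimes$.

(2) Let $F\colon\T^p\Vect_f(k)\to\T^q\Vect_f(k)$ be exact, and let $G$ be an additive endofunctor of $\Vect_{top}(k)$ preserving filtered colimits and cofiltered limits. An isomorphism $\tau F\cong G\tau$ induces an isomorphism $\tau\circ\T F\cong G\tau$, naturally in these data. Indeed, for an elementary Tate object with terms $W_{ij}$ we have
\[
\colim_i\lim_j\tau F(W_{ij})\cong\colim_i\lim_jG\tau(W_{ij})\cong G\bigl(\colim_i\lim_j\tau(W_{ij})\bigr),
\]
and this extends to summands. Apply this $n$ times, starting from $F=-\otimes X$ and $G=-\otimes X$ with $X$ finite-dimensional. We get $\tau(V\rotimes X)\cong\tau(V)\otimes X=\tau(V)\rotimes X$, naturally in $V$ and $X$. By Lemma \ref{lemma:top} we may then apply it $m$ times, starting from $F=V\rotimes-$ and $G=\tau(V)\rotimes-$. This gives the claim.
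\end{proof}

\begin{remark}
Faithfulness, which is also recorded in \cite[Proposition 2.1]{BGHW}, is inherited too: if $f\otimes g\neq0$ for all non-zero morphisms $f,g$, then the same holds for $\rotimes$. Indeed, tensoring with a fixed non-zero morphism is then injective on hom groups. Injectivity survives limits, filtered colimits and summands, and hence each application of $\T$ in either variable.
\end{remark}

\section{Duality}

The space $k((t))$ is the limit of the discrete spaces $k((t))/t^jk[[t]]$, and these are pushouts of $k((t))$ along the finite-dimensional quotients of the single lattice $k[[t]]$. The same construction works in general.

\begin{proposition}\label{prop:phi}
Let $\Ac$ be an exact category. For $W\in\elTate(\Ac)$, the functor $\hom(W,-)$ on $\Ind(\Ac)$ is pro-represented by an object $\Phi W\in\Pro\Ind(\Ac)$. The functor $\Phi$ extends the standard embeddings of $\Ind(\Ac)$ and $\Pro(\Ac)$, and it is an equivalence of exact categories onto $\elTate(\Ac^{\op})^{\op}$.
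\end{proposition}

\begin{proof}
(Step 1: A double diagram.) Let $W=\fcolim_iW_i$. After passing to a cofinal subset, there is a least index $0$. Write $W_0=\flim_jL_j$, and form the pushouts
\[
\xymatrix@R=16pt{
W_0\ar@{^{(}->}[r]\ar[d]&W_i\ar@{^{(}->}[r]\ar[d]&W\ar[d]\\
L_j\ar@{^{(}->}[r]&W_{ij}\ar@{^{(}->}[r]&W^j
}
\]
in $\Pro(\Ac)$ and $\Ind\Pro(\Ac)$ respectively. The object $W_{ij}$ is an extension of $W_i/W_0$ by $L_j$, so it lies in $\Ac$. For $i\le i'$ and $j\le j'$ there are exact sequences in $\Ac$
\[
W_{ij}\into W_{i'j}\onto W_{i'}/W_i,\qquad \ker(L_{j'}\to L_j)\into W_{ij'}\onto W_{ij}.
\]
By the first, $W^j=\fcolim_iW_{ij}$ lies in $\Ind(\Ac)$. By the second, $W^{j'}\to W^j$ is an admissible epic with kernel in $\Ac$. Hence $\Phi W:=\flim_jW^j$ lies in $\elTate(\Ac^{\op})^{\op}$. Moreover $W_i=\flim_jW_{ij}$, since cofiltered limits in $\lex(\Ac^{\op})^{\op}$ are exact and so commute with pushouts.

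(Step 2: Maps out of $W$.) For $D\in\Ind(\Ac)$ we have
\[
\hom(W^j,D)=\hom(W,D)\times_{\hom(W_0,D)}\hom(L_j,D)
\]
and $\colim_j\hom(L_j,D)=\hom(W_0,D)$. Therefore
\begin{equation}\label{out}
\colim_j\hom(W^j,D)=\hom(W,D).
\end{equation}
Thus $\Phi W$ pro-represents $\hom(W,-)$. In particular, it is independent of the choices and functorial in $W$, and $\Phi$ extends the two standard embeddings.

(Step 3: Maps into $W$.) We claim that for $U\in\Ind\Pro(\Ac)$
\begin{equation}\label{in}
\hom(U,W)=\lim_j\hom(U,W^j).
\end{equation}
Both sides turn $\fcolim$ in $U$ into $\lim$, so we may assume $U\in\Pro(\Ac)$. The left side is then the union over $i$ of the subgroups $\hom(U,W_i)=\lim_j\hom(U,W_{ij})$ of the right side. Given a compatible family $f_j\colon U\to W^j$, choose $i$ such that one $f_j$ factors through $W_{ij}$. In the exact sequence $W_{ij}\into W^j\onto W/W_i$ the last term does not depend on $j$, and all $f_j$ induce the same map to it. This map is zero, so every $f_j$ factors through $W_{ij}$. This proves \eqref{in}. Together with \eqref{out} it gives $\hom(\Phi U,\Phi W)=\hom(U,W)$ for $U\in\elTate(\Ac)$.

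(Step 4: Exactness.) By (E2), a short exact sequence of elementary Tate objects comes from exact sequences $W'_i\into W_i\onto W''_i$ whose outer terms form elementary Tate diagrams. So do the middle terms, because $W_{i'}/W_i$ is an extension of $W''_{i'}/W''_i$ by $W'_{i'}/W'_i$. By the dual of (E2), the sequence at $i=0$ comes from exact sequences $L'_j\into L_j\onto L''_j$. The $3\times3$ lemma, applied to $W_0\into W_i\oplus L_j\onto W_{ij}$ and its two analogues, shows that $W'_{ij}\to W_{ij}\to W''_{ij}$ is short exact. Hence so is $\Phi W'\to\Phi W\to\Phi W''$.

(Step 5: The inverse.) The same construction for $\Ac^{\op}$ gives an exact functor $\Psi\colon\elTate(\Ac^{\op})^{\op}\to\elTate(\Ac)$ with $\hom(P,\Psi Y)=\hom(P,Y)$ for $P\in\Pro(\Ac)$. Then $\hom(P,\Psi\Phi W)=\hom(\Phi P,\Phi W)=\hom(P,W)$ naturally, so $\Psi\Phi\cong\mathrm{id}$. By symmetry $\Phi\Psi\cong\mathrm{id}$.
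\end{proof}

Passing to opposite categories and idempotent completions, we obtain an exact equivalence $\Db\colon(\T\Ac)^{\op}\to\T(\Ac^{\op})$.

\section{External Homs}

From now on $\Cc$ is closed, so that $\hom(X\otimes Y,Z)\cong\hom(Y,\Hom_{\Cc}(X,Z))$, and both $\otimes$ and $\Hom_{\Cc}$ are bi-exact.

\begin{proposition}\label{prop:hom}
Part (3) of Theorem \ref{thm:main} holds.
\end{proposition}

The functors are obtained by iterating three extensions.

\begin{lemma}\label{lemma:hom}
A bi-exact functor $H\colon\Ac^{\op}\times\Bc\to\Ec$ has canonical bi-exact extensions
\begin{gather*}
H^r\colon\Ac^{\op}\times\T\Bc\to\T\Ec,\qquad
H^l\colon(\T\Ac)^{\op}\times\Bc\to\T\Ec,\\
H^+\colon(\T\Ac)^{\op}\times\T\Bc\to\T^2\Ec.
\end{gather*}
\end{lemma}

\begin{proof}
Put $H^r(x,W)=\T(H(x,-))(W)$. Regarding $H(-,y)$ as a functor $\Ac\to\Ec^{\op}$, put $H^l(V,y)=\Db\bigl(\T(H(-,y))(V)\bigr)$. Both are bi-exact by Lemma \ref{lemma:2fun}.

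Any bi-exact functor $F$ extends to pairs of admissible Ind-objects by
\[
F(X,Y)=\fcolim_{(i,j)}F(X_i,Y_j),
\]
indexed by the product poset. As a functor of $X$, this is the filtered colimit in $\lex$ of the exact functors $\Ind(F(-,Y_j))$. So it is exact in $X$, and likewise in $Y$. Dually, $F$ extends to pairs of Pro-objects. Doing both to $H$ yields a bi-exact functor
\[
\widehat H\colon\Pro\Ind(\Ac^{\op})\times\Pro\Ind(\Bc)\longrightarrow\Pro\Ind(\Ec)\subset\Pro(\T\Ec)\subset\T^2\Ec,
\]
where the inclusions are exact and fully faithful. The first factor is $(\Ind\Pro\Ac)^{\op}$. For elementary $V$ and $W$ we may therefore put $H^+(V,W)=\widehat H(V,\Phi W)$, and we extend this to summands. Explicitly, for $V=\fcolim_a\flim_bV_{ab}$,
\begin{equation}\label{merged}
H^+(V,W)=\flim_{(a,j)}\ \fcolim_{(b,i)}\ H(V_{ab},W_{ij}),
\end{equation}
with $W_{ij}$ as in the proof of Proposition \ref{prop:phi}.
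\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hom}]
Start from $\Hom_{\Cc}$ and apply $(-)^+$ a total of $\min(n,m)$ times. Then apply $(-)^l$ or $(-)^r$ a total of $|n-m|$ times, according as $n>m$ or $n<m$. This defines $\Hom$.

For $X\in\Cc$, the endofunctors $X\rotimes-$ and $\Hom(X,-)$ of $\T^n\Cc$ are obtained by applying $\T^n$ to the adjoint pair $X\otimes-$ and $\Hom_{\Cc}(X,-)$. A $2$-functor preserves adjunctions and mates. This gives \eqref{adj1}, naturally in all variables.

For $n=0$, \eqref{adj2} is the adjunction in $\Cc$. Assume it for $n$, and let $V,W$ be elementary Tate objects in $\T^n\Cc$. Using \eqref{merged}, the inductive hypothesis, the definition of morphisms of Ind-Pro-objects, and \eqref{in} in turn, we get
\begin{align*}
\hom(X,\Hom(V,W))&=\lim_{a,j}\colim_{b,i}\hom(X,\Hom(V_{ab},W_{ij}))\\
&\cong\lim_{a,j}\colim_{b,i}\hom(V_{ab}\rotimes X,W_{ij})\\
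&=\lim_j\hom(V\rotimes X,W^j)\\
&=\hom(V\rotimes X,W).
\end{align*}
The first three steps are natural in $X$, $V$ and $\Phi W$, and the last is inverse to the map induced by $\Phi$ on morphisms. So the isomorphism is natural, and it extends to summands.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
The adjunction for rigid tensor categories \cite[Proposition 4.4]{BGHW} follows as well. Suppose that $\Cc$ is symmetric, with an exact duality such that $\Hom_{\Cc}(X,Y)\cong X^\vee\otimes Y$. Extend the duality inductively by $V^\vee=\T((-)^\vee)(\Db V)$. Integrating $y\otimes X^\vee\cong\Hom_{\Cc}(X,y)$ over $V$ gives $V\rotimes X^\vee\cong\Hom(X,V)$. Moreover, for $U,W\in\T^m\Cc$ and $V\in\T^n\Cc$,
\[
\hom(U\rotimes V,W)\cong\hom(U,W\rotimes V^\vee).
\]
For $n=0$, apply $\T^m$ to the adjoint pair $-\otimes V$ and $-\otimes V^\vee$. For $n>0$ we may take $V$ elementary, with double diagram $V_{ij}$. Then $V^\vee=\fcolim_j\flim_iV_{ij}^\vee$, and $U\rotimes V$ has double diagram $U\rotimes V_{ij}$ by exactness. By \eqref{out}, the assertion follows on applying $\colim_j\lim_i$ to the one for the $V_{ij}$.
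\end{remark}

\begin{remark}\label{rmk:four}
The extensions $H^l$ and $H^r$ are those of \cite[\S 4]{BGHW}. In place of \eqref{merged}, that paper uses a fourfold formal limit in $\Pro\Ind\Pro\Ind(\Ec)$, with the two indices of $W$ between those of $V$. If elementary $2$-Tate objects are embedded there by using $\Phi$ at both levels, this object need not be one of them.

To see this, let $V=W=D:=\fcolim_{i\in\mathbb N}k^i$ and $\Bc=\Pro\Ind(\Vect_f(k))$. The fourfold formula gives $Y=\flim_{a\in\mathbb N}D^{\oplus a}\in\Pro\Ind(\Bc)$, with $D$ viewed as an Ind-diagram of constant objects of $\Bc$. Suppose $Y\cong\flim_jY^j$, where the transition maps have kernels in $\Bc$, and fix an index $j_0$. The map $Y\to Y^{j_0}$ factors through some $D^{\oplus a}$, so it kills the $(a+1)$st factor $D\to Y$. The projection $Y\to D$ onto that factor passes through some $Y^j$ with $j\ge j_0$. Hence $\mathrm{id}_D$ factors through $\ker(Y^j\to Y^{j_0})\in\Bc$, and so through some $k^i$, which is impossible.

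Formula \eqref{merged} avoids this problem by grouping the two limits together, and likewise the two colimits. As shown above, the statements of \cite[Propositions 4.1, 4.3 and 4.4]{BGHW} hold unchanged with this definition.
\end{remark}

\begin{thebibliography}{BGHW18}

\bibitem[BD04]{BD}
A.~Beilinson and V.~Drinfeld, \emph{Chiral algebras}, Amer. Math. Soc. Colloq. Publ., vol.~51, American Mathematical Society, 2004.

\bibitem[Bei87]{Bei87}
A.~Beilinson, \emph{How to glue perverse sheaves}, $K$-theory, arithmetic and geometry, Lecture Notes in Math., vol. 1289, Springer, 1987, pp.~42--51.

\bibitem[Bei08]{Bei08}
A.~Beilinson, \emph{Remarks on topological algebras}, Mosc. Math. J. \textbf{8} (2008), 1--20.

\bibitem[BGHW18]{BGHW}
O.~Braunling, M.~Groechenig, A.~Heleodoro, and J.~Wolfson, \emph{On the normally ordered tensor product and duality for Tate objects}, Theory Appl. Categ. \textbf{33} (2018); cited from the corrected version, arXiv:1709.07962.

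\bibitem[BGW16]{BGW}
O.~Braunling, M.~Groechenig, and J.~Wolfson, \emph{Tate objects in exact categories}, Mosc. Math. J. \textbf{16} (2016), no.~3, 433--504, with an appendix by J.~\v{S}\v{t}ov\'{\i}\v{c}ek and J.~Trlifaj.

\bibitem[Hen17]{Hen17}
B.~Hennion, \emph{Tate objects in stable $(\infty,1)$-categories}, Homology Homotopy Appl. \textbf{19} (2017); arXiv:1606.05527.

\bibitem[Kat00]{Kat00}
K.~Kato, \emph{Existence theorem for higher local fields}, Invitation to higher local fields, Geom. Topol. Monogr., vol.~3, 2000, pp.~165--195.

\bibitem[Koc70]{Koc70}
A.~Kock, \emph{Monads on symmetric monoidal closed categories}, Arch. Math. (Basel) \textbf{21} (1970), 1--10.

\bibitem[Koc12]{Koc12}
A.~Kock, \emph{Commutative monads as a theory of distributions}, Theory Appl. Categ. \textbf{26} (2012), 97--131.

\bibitem[Pre11]{Pre11}
L.~Previdi, \emph{Locally compact objects in exact categories}, Internat. J. Math. \textbf{22} (2011); cited from arXiv:0710.2509.

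\end{thebibliography}

\end{document}
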